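# A SHORT PROOF OF THE THEOREM OF ONO AND SKINNER ON HALF-INTEGRAL WEIGHT FORMS MODULO $\ell$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Hartung [Ha] showed that every odd prime $\ell$ fails to divide the class numbers of infinitely many imaginary quadratic fields. His tool was a relation of Kronecker. The mechanism behind such relations is that class numbers are coefficients of a form of weight $\frac32$, and that multiplying such a form by

$$\Theta(z):=\sum_{y\in\mathbb Z}q^{y^2}\qquad(q:=e^{2\pi iz})$$

produces a form of integral weight.

Ono and Skinner [O-S] turned this into a general theorem. If $g(z)=\sum c(n)q^n$ is a "good" eigenform of weight $k+\frac12$ with algebraic integer coefficients, then for all but finitely many primes $\ell$ there are infinitely many square-free $m$ for which $c(m)$ is an $\ell$-adic unit. They multiply $g$ by a theta function and study the newforms in the product. Their proof uses Deligne's Galois representations, the large image theorems of Serre and Ribet, and the Chebotarev Density Theorem.

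Two other approaches have since become standard. Bruinier [Br] (see also [Br-O]) reproved and refined the theorem by studying twists of $g$ at a second cusp, and he uses the $q$-expansion principle to move congruences between cusps. Kohnen and Ono [K-O], followed by James and Ono [J-O] and Chida [C], obtain indivisibility results by comparing $g|U_p$ with $g|V_p$. They use Sturm's theorem at a level that grows with $p$. Each approach thus depends on the arithmetic theory of modular forms modulo $\ell$.

Here we prove the theorem without that theory. The only fact we need about reduction modulo $\ell$ is that a matrix with nonzero determinant modulo $\ell$ has nonzero determinant. We also need neither the Shimura correspondence, nor estimates for Hecke eigenvalues, nor the theorem of Vignéras [V].

The idea is as follows. Suppose that modulo $\ell$ the exponents of $g$ all have the shape $mx^2$. Then those of $G(z)=g(z)\Theta(az)$ have the shape $mx^2+ay^2$. If $p$ is inert in $\mathbb Q(\sqrt{-am})$, then $G|T_p$ has no term $q^n$ with $0<n<p$ modulo $\ell$. All the forms $G|T_p$ lie in one finite-dimensional space, so $G|T_p$ must vanish modulo $\ell$ once $p$ is large. Dividing by $\Theta(az)$, we find that the $T(p^2)$-eigenvalue of $g$ satisfies

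$$\lambda_p\equiv\left(\frac{(-1)^km}{p}\right)\chi(p)\,(p^k+p^{k-1}),$$

where $\chi$ is the Nebentypus. The left side does not depend on $m$, so two different values of $m$ are incompatible. The proof is carried out in §2, and it also gives the following statement, in which goodness plays no role.

**Corollary 1.** *Let $g(z)=\sum c(n)q^n$ be an eigenform of weight $k+\frac12\ge\frac32$ with algebraic integer coefficients, and let $\ell$ be an odd prime. The number of square-free $m$ with $|c(m)|_\ell=1$ is $0$, $1$ or infinite.*

Several ingredients are borrowed. Multiplication by a theta function and the use of inert primes come from [O-S]. Such products also appear, together with Galois representations, in [B-G-S]. The congruence for $\lambda_p$ is Bruinier's [Br], [Br-O]. Ahlgren and Boylan [A-B] separate square classes by quadratic twists, and they prove for twisted central $L$-values that two units force infinitely many. The link between complex multiplication and the vanishing of $T_p$ at inert primes is familiar from Serre [Se]. What appears to be new is the derivation of the congruence from finite dimensionality alone.

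## 2. Results

For $k\ge0$, let $M_{k+\frac12}(4N,\chi)$ be Shimura's space of modular forms of weight $k+\frac12$ on $\Gamma_0(4N)$ with Nebentypus $\chi$. Put $\chi^*(p):=\chi(p)\left(\frac{(-1)^k}{p}\right)$. Fourier coefficients are understood to be zero at indices that are not non-negative integers.

A form $g(z)=\sum_{n\ge0}c(n)q^n$ in this space is an *eigenform* if it is an eigenvector of every Hecke operator $T(p^2)$. By [Sh, Th. 1.7], this means that for each prime $p$ there is a number $\lambda_p$ such that

$$c(p^2n)+\chi^*(p)\left(\frac np\right)p^{k-1}c(n)+\chi(p)^2p^{2k-1}c(n/p^2)=\lambda_p\,c(n)\qquad(n\ge0).\tag{1}$$

Here $\chi(p)=\chi^*(p)=0$ if $p\mid 4N$.

For an integer $w\ge1$, let $M_w(L)$ and $S_w(L)$ be the spaces of modular forms and cusp forms of weight $w$ on $\Gamma_1(L)$. Besides quadratic reciprocity and Dirichlet's theorem on primes in progressions, we use four textbook facts. See [Sh, §§1–2 and Lemma 3.6] for the first two and [D-S] for the others.

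**(F1)** If $\sum c(n)q^n\in M_{k+\frac12}(4N,\chi)$ and $r$ is an odd prime, then $\sum\left(\frac nr\right)c(n)q^n\in M_{k+\frac12}(4Nr^2,\chi)$.

**(F2)** If $g\in M_{k+\frac12}(4N,\chi)$ and $a\ge1$, then $g(z)\Theta(az)\in M_{k+1}(4Na)$. Its Nebentypus $\psi$ satisfies $\psi(p)=\chi^*(p)\left(\frac{-a}{p}\right)$ for primes $p\nmid4Na$.

**(F3)** The space $M_w(L)$ is finite-dimensional, and it is stable under $T_p$ for primes $p\nmid L$. If $F=\sum A(n)q^n\in M_w(L)$ and $p\nmid n$, then the $n$th coefficient of $F|T_p$ is $A(pn)$. If $F$ has Nebentypus $\psi$, then for every $n\ge0$ that coefficient is $A(pn)+\psi(p)p^{w-1}A(n/p)$.

**(F4)** The space $S_w(L)$ has a basis consisting of the forms $f(\delta z)$, where $f=\sum a_f(n)q^n$ is a newform whose level, multiplied by $\delta$, divides $L$. For $p\nmid L$, the operator $T_p$ multiplies $f(\delta z)$ by $a_f(p)$.

The *new part* of a cusp form is the sum of the terms with $\delta=1$ in its expansion in this basis. A newform $f$ has *complex multiplication* if there is a non-trivial Dirichlet character $\phi$ with $\phi(p)a_f(p)=a_f(p)$ for a set of primes of density one [R]. By a *theta function* we mean a finite linear combination of series $\sum_{y\equiv b\ (\mathrm{mod}\ t)}y^iq^{ay^2}$ with $a\geq 1$, all having the same $i\in\{0,1\}$.

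**Definition 1** ([O-S]). *A form $g$ of half-integral weight is **good** if, for some theta function $h$, the product $gh$ is a cusp form whose new part is not a linear combination of forms with complex multiplication.*

For each prime $\ell$, fix an extension $|\cdot|_\ell$ of the $\ell$-adic absolute value to $\overline{\mathbb Q}\subset\mathbb C$. Let $\mathcal O:=\{x\in\overline{\mathbb Q}:|x|_\ell\le1\}$. Congruences written without a modulus are modulo the maximal ideal of $\mathcal O$, and a *unit* is a unit of $\mathcal O$. A *square class* is a set $\{mx^2:x\ge1\}$ with $m\ge1$ square-free.

**Theorem 1** (Ono–Skinner). *Suppose that $g(z)=\sum_{n\ge0}c(n)q^n\in M_{k+\frac12}(4N,\chi)$ is a good eigenform with algebraic integer coefficients. Then, for every prime $\ell$ outside a finite set, $|c(m)|_\ell=1$ for infinitely many square-free $m$.*

*Proof.* We use repeatedly the following observation. If $p$ is an odd prime and $a,m,x,y$ are integers, then

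$$\left(\frac{-am}{p}\right)=-1\ \text{ and }\ p\mid mx^2+ay^2\quad\Longrightarrow\quad p\mid x\ \text{ and }\ p\mid y.\tag{2}$$

In particular, such a prime never divides $mx^2+ay^2$ exactly once.

**Lemma 1.** *Let $F=\sum A(n)q^n$ range over $M_w(L)$.*

(i) *There is a $B=B(w,L)$ such that if $A(n)=0$ for all $n\le B$, then $F=0$.*

(ii) *There is a $B=B(w,L,\ell)$ such that if $F\in\mathcal O[[q]]$ and $A(n)\equiv0$ for all $n\le B$, then $F\equiv0$.*

*Proof of Lemma 1.* For (ii), let $d=\dim M_w(L)$. Suppose that $F_0,\dots,F_d\in M_w(L)\cap\mathcal O[[q]]$ have their first unit coefficients at indices $e_0<\dots<e_d$. Form the matrix whose $(i,j)$ entry is the $e_j$th coefficient of $F_i$. Its reduction is triangular with nonzero diagonal, so its determinant is nonzero. Hence $F_0,\dots,F_d$ are linearly independent over $\mathbb C$, which is impossible. So at most $d$ indices occur as the position of a first unit coefficient, and any upper bound for them serves as $B$. Part (i) is the same, with "nonzero" in place of "unit".

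Q.E.D. Lemma 1

The hypothesis that $g$ is good is needed only to supply two square classes.

**Lemma 2.** *If $g=\sum c(n)q^n$ is good, then $c(n_1)c(n_2)\ne0$ for some positive integers $n_1,n_2$ in different square classes.*

*Proof of Lemma 2.* Let $G=gh=\sum A(n)q^n\in S_w(L)$ be as in Definition 1. In the basis (F4), some newform $f$ without complex multiplication occurs in $G$ with a coefficient $\alpha\ne0$.

Suppose the lemma is false. Then there are positive integers $m,a_1,\dots,a_s$ such that $A(n)=0$ unless $n=mx^2+a_jy^2$ for some $j$ and some integers $x,y$. Each character $\left(\frac{-4a_jm}{\cdot}\right)$ is non-trivial. Since $f$ does not have complex multiplication, for each $j$ there are infinitely many primes $p$ with $\left(\frac{-a_jm}{p}\right)=-1$ and $a_f(p)\ne0$. Choose such a prime $p_j$ for each $j$, so that $p_1,\dots,p_s$ are distinct, odd, and larger than both $L$ and the bound $B$ of Lemma 1(i).

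For $1\le n\le B$, the $n$th coefficient of the cusp form $G|T_{p_1}\cdots T_{p_s}$ is $A(np_1\cdots p_s)$. Every $p_j$ divides this index exactly once, so the coefficient is zero by (2). By Lemma 1(i), $G|T_{p_1}\cdots T_{p_s}=0$. But $f$ occurs in this form with coefficient $\alpha\,a_f(p_1)\cdots a_f(p_s)\ne0$, a contradiction.

Q.E.D. Lemma 2

The next lemma is the main step.

**Lemma 3.** *Let $\ell$ be an odd prime. Suppose that $g=\sum c(n)q^n\in M_{k+\frac12}(4N,\chi)$ has coefficients in $\mathcal O$ and satisfies* (1) *for all large primes $p$. Suppose also that $c(n_1)$ and $c(n_2)$ are units for positive integers $n_1,n_2$ in different square classes. Then infinitely many square classes contain an $n$ for which $c(n)$ is a unit.*

*Proof of Lemma 3.* Suppose instead that every $n\ge1$ with $c(n)\not\equiv0$ has the form $mx^2$, with $m$ in a finite set $\mathcal M$ of square-free positive integers.

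Put $Q:=4\ell n_1n_2\prod_{m\in\mathcal M}m$. The character $\left(\frac{4n_1n_2}{\cdot}\right)$ of $(\mathbb Z/Q\mathbb Z)^\times$ is non-trivial and even, so it equals $-1$ at some pair of classes $\pm u$. As $\ell$ is odd, we may choose the sign so that $u\not\equiv-1\pmod\ell$. Let $\mathcal P$ be the infinite set of primes $p\equiv u\pmod Q$. The symbols $\left(\frac{\pm n_1}{p}\right)$, $\left(\frac{\pm n_2}{p}\right)$ and $\left(\frac mp\right)$ for $m\in\mathcal M$ are constant on $\mathcal P$, and

$$\left(\frac{n_1}{p}\right)=-\left(\frac{n_2}{p}\right),\qquad \ell\nmid p(p+1)\qquad\quad(p\in\mathcal P).\tag{3}$$

Fix a prime $r\in\mathcal P$ and an index $i\in\{1,2\}$, and put $\epsilon:=\left(\frac{n_i}{r}\right)$. Define

$$\sum_{n\ge0}b(n)q^n:=\sum_{\left(\frac nr\right)=\epsilon}c(n)q^n=\frac12\sum_{n\geq 0}\left(\left(\frac nr\right)^2+\epsilon\left(\frac nr\right)\right)c(n)q^n.$$

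By (F1), this series lies in $M_{k+\frac12}(4Nr^4,\chi)$. By (3), there is an $a\in\{n_1,n_2\}$ with $\left(\frac{-a}{p}\right)=-\epsilon$ for all $p\in\mathcal P$. Let

$$G(z):=\Theta(az)\sum_{n\ge0}b(n)q^n=\sum_{n\ge0}A(n)q^n,\qquad\text{so that}\qquad A(n)=\sum_{y\in\mathbb Z}b(n-ay^2).$$

Note that $A(0)=b(0)=0$. By (F2), $G\in M_{k+1}(L)$ with $L=4Nr^4a$. Its Nebentypus takes the value $-\epsilon\chi^*(p)$ at every $p\in\mathcal P$ not dividing $L$.

Let $p\in\mathcal P$. If $b(n-ay^2)\not\equiv0$, then $n=mx^2+ay^2$ for some $m\in\mathcal M$ with $\left(\frac mp\right)=\left(\frac mr\right)=\epsilon$. Hence $\left(\frac{-am}{p}\right)=-1$. If moreover $p\mid n$, then (2) gives $p\mid y$ and $p^2\mid n$. Therefore

$$A(pn)\equiv0\quad\text{if }p\nmid n,\tag{4}$$

$$A(p^2n)\equiv\sum_{y\in\mathbb Z}b\big(p^2(n-ay^2)\big)\quad\text{for all }n\ge0.\tag{5}$$

Now take $p\in\mathcal P$ larger than $L$ and larger than the bound $B(k+1,L,\ell)$ of Lemma 1(ii). Neither bound depends on $p$. By (F3), the form $G|T_p\in M_{k+1}(L)$ has coefficients in $\mathcal O$ and constant term zero. By (4), its $n$th coefficient is $\equiv0$ for $1\le n\le B$. Hence

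$$G|T_p\equiv0.$$

The coefficient of $q^{pn}$ in this congruence gives $A(p^2n)\equiv\epsilon\chi^*(p)p^kA(n)$ for all $n\geq 0$. By (5), this says that

$$\Theta(az)\sum_{n\ge0}b(p^2n)q^n\equiv\epsilon\chi^*(p)p^k\,\Theta(az)\sum_{n\ge0}b(n)q^n.$$

The series $\Theta(az)$ is invertible in $\mathbb Z[[q]]$, so it may be cancelled. Since $p\ne r$, the coefficient of $q^{n_i}$ then gives

$$c(p^2n_i)\equiv\epsilon\chi^*(p)p^k\,c(n_i).$$

Substitute this into (1) with $n=n_i$, and divide by the unit $c(n_i)$. As $\left(\frac{n_i}{p}\right)=\epsilon$, we obtain, for all large $p\in\mathcal P$,

$$\lambda_p\equiv\left(\frac{n_i}{p}\right)\chi^*(p)\,p^{k-1}(p+1).\tag{6}$$

This holds for $i=1$ and for $i=2$. By (3), the two right-hand sides are units and are negatives of each other. Hence $2\equiv0$, which is false because $\ell$ is odd.

Q.E.D. Lemma 3

We can now finish. Take $n_1,n_2$ from Lemma 2. Since $2n_1n_2c(n_1)c(n_2)$ is a nonzero algebraic integer, all but finitely many primes $\ell$ satisfy

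$$|2n_1n_2\,c(n_1)c(n_2)|_\ell=1.\tag{7}$$

Fix such an $\ell$. Two applications of (F1) show that $\sum_{\ell\nmid n}c(n)q^n\in M_{k+\frac12}(4N\ell^4,\chi)$, and this form satisfies (1) for every $p\ne\ell$. By Lemma 3, there are infinitely many square-free $m$ such that $c(mx^2)$ is a unit for some $x$ prime to $\ell$.

For any prime $p\ne\ell$, equation (1) with $n=n_1$ shows that $\lambda_p\in\mathcal O$. So (1) expresses $c(p^2n)$ as an $\mathcal O$-linear combination of $c(n)$ and $c(n/p^2)$. By induction on $x$,

$$c(mx^2)\in c(m)\,\mathcal O\qquad(m\text{ square-free},\ \ell\nmid x).\tag{8}$$

Thus $c(m)$ is a unit for each of the infinitely many $m$ just found.

Q.E.D. Theorem 1

*Proof of Corollary 1.* Suppose that $c(n_1)$ and $c(n_2)$ are units for distinct square-free $n_1,n_2$. Then Lemma 3 applies to $g$ itself. Since $k\ge1$, the powers of $p$ in (1) are integers, so the proof of (8) also works at $p=\ell$. Hence (8) holds for all $x$, and $c(m)$ is a unit for infinitely many square-free $m$.

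Q.E.D.

**Remark 1.** By (7), two nonzero coefficients in different square classes give an explicit finite set containing all the exceptional primes in Theorem 1. No newform has to be computed.

**Remark 2.** Lemma 3 allows $\ell$ to divide the level, and it does not require $g$ to be a cusp form. It also needs no Hecke operator at $2$, so it applies to eigenforms in Kohnen's plus space.

## 3. Examples

**Example 1.** The form $\Theta^3(z)=1+6q+12q^2+8q^3+\cdots$ spans $M_{\frac32}(4,1)$, so it is an eigenform. By Corollary 1, each prime $\ell\ge5$ fails to divide its $m$th coefficient for infinitely many square-free $m$. By Gauss, a nonzero coefficient at a square-free $m>3$ is $12$ or $24$ times the class number of $\mathbb Q(\sqrt{-m})$. This gives Hartung's theorem for $\ell\ge5$. On the other hand, $\Theta^3(z)\equiv\Theta(3z)\pmod3$, so the value $1$ does occur in Corollary 1.

**Example 2.** Tunnell's eigenforms [T] for the congruent number curves begin

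$$\eta(8z)\eta(16z)\Theta(2z)=q+2q^3+\cdots,\qquad\eta(8z)\eta(16z)\Theta(4z)=q+2q^5+\cdots.$$

By Corollary 1, the displayed terms already show that for every odd prime $\ell$, each form has infinitely many square-free indices with coefficient prime to $\ell$. In [O-S, Example 1] this is deduced from Serre's computation of the Galois images of an elliptic curve of conductor $128$.

**Example 3.** The form of weight $\frac{13}2$ attached by Kohnen and Zagier [K-Z] to Ramanujan's $\Delta$ is

$$\sum c(n)q^n=q-56q^4+120q^5-240q^8+\cdots.$$

It is supported on discriminants, and $c(D)$ divides $c(Dx^2)$ for fundamental $D$. Lemma 3 with $n_1=1$ and $n_2=5$ shows that for every prime $\ell\ge7$ there are infinitely many fundamental $D>0$ with $\ell\nmid c(D)$. This includes $\ell=61$, where the Galois representation used in [O-S, Example 2] is reducible.

## 4. Concluding remarks

The proof above is qualitative. It does not count the square-free $m\le X$ for which $c(m)$ is a unit, and lower bounds of that kind are an advantage of the methods of [K-O], [J-O] and [Br-O]. Bruinier's method also gives more than (6), since it applies at an individual prime $p$, whereas ours needs $p$ to be large in terms of $\ell$ and $\mathcal M$. For Theorem 1 this costs nothing, because we never need to know the value of $\lambda_p$. We only compare (6) for two square classes.
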